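\documentclass[11pt,fleqn]{amsart}
\usepackage[paper=a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}[Lemma]{Proposition}
\newtheorem{Theorem}[Lemma]{Theorem}
\newtheorem{Definition}[Lemma]{Definition}
\newtheorem*{Example*}{Example}
\newtheorem*{Remark*}{Remark}

\newcounter{para}[section]
\renewcommand\thepara{\thesection.\arabic{para}}
\newcommand\about[1]{\medskip\noindent\refstepcounter{para}\textbf{\thepara.\ #1.}\hspace{1ex}}

\newcommand\ZZ{\mathbb Z}
\newcommand\QQ{\mathbb Q}
\newcommand\TT{\mathbb T}
\newcommand\ft{\mathfrak t}
\newcommand\fs{\mathfrak s}
\newcommand\fm{\mathfrak m}
\newcommand\G{\mathcal G}
\newcommand\bv{\mathbf v}
\newcommand\bw{\mathbf w}
\newcommand\ot{\otimes}
\DeclareMathOperator\Spec{Spec}
\DeclareMathOperator\Frac{Frac}
\DeclareMathOperator\End{End}
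\DeclareMathOperator\Hom{Hom}
\DeclareMathOperator\Gal{Gal}
\DeclareMathOperator\irr{irr}

\begin{document}
\title{Quiver Hecke Algebras That Have No Geometric Realization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Quiver Hecke algebras of symmetric type are equivariant extension algebras of constructible complexes. We prove that this description cannot be extended to all symmetrizable types. Suppose that two simple roots in one component of the Dynkin diagram have squared lengths in a ratio other than $1$ or $2$. Then, in characteristic zero and for all weights above an explicit one, the quiver Hecke algebra is not Morita equivalent to the equivariant extension algebra of any constructible complex, even when the grading is forgotten. This covers the types $G_2$, $G_2^{(1)}$, $D_4^{(3)}$ and $A_{2l}^{(2)}$. The obstruction comes from a general theorem on the monodromy of simple modules over a semiprime equivariant extension algebra.
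\end{abstract}
\maketitle

\section{Introduction}

The quiver Hecke algebras $R_\nu$ of Khovanov--Lauda \cite{KL1,KL2} and Rouquier \cite{R1} categorify one half of the quantum group attached to a symmetrizable Cartan matrix. They are defined in the same elementary way in all types, as algebras generated by polynomials and divided differences. When the Cartan matrix is symmetric they have a second description. Varagnolo--Vasserot \cite{VV} and Rouquier \cite{R2} proved that, for the parameters determined by a quiver, $R_\nu$ is the equivariant extension algebra of a complex of sheaves on a space of representations of that quiver. This \emph{geometric realization} identifies the indecomposable projective modules with the canonical basis. It also underlies Kato's homological theory of these algebras \cite{Kato} and their relation with parity sheaves \cite{Mak}.

Whether such a realization exists in every symmetrizable type has remained open. Lusztig reaches the non-symmetric quantum groups through quivers with an automorphism \cite{Lu1}. The algebraic counterpart of his construction is McNamara's folding \cite{McN}, which works with symmetric quiver Hecke algebras and does not produce the non-symmetric ones. The homological theory in non-symmetric types therefore had to be developed without sheaves \cite{BKM}. The closest negative result we know is due to Tsuchioka, whose computations show that the canonical basis can fail to be positive in non-symmetric type, so that it can differ from the basis of indecomposable projectives (see \cite{BD}). This concerns realizations by semisimple complexes with the usual grading. It leaves room for other complexes, such as direct images along maps for which the decomposition theorem fails, and for other gradings.

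The first goal of this paper is to answer the question in the negative, with no assumption on the complex or on the grading. Let $d_i$ be the symmetrizing integers of the Cartan matrix, and suppose that $d_i/d_j\notin\{\frac12,1,2\}$ for two vertices in the same component of the Dynkin diagram. Theorem \ref{T:main} gives an explicit weight $\nu_0$ such that, for all $\nu\ge\nu_0$ and all choices of parameters, the ungraded algebra $R_\nu$ over a field of characteristic zero is not Morita equivalent to an algebra $\mathrm{Ext}^*_G(L,L)$. Here $L$ may be any bounded constructible complex, the group $G$ may be disconnected or non-reductive, and the underlying space may be a real semialgebraic set or a variety in any characteristic. In particular $R_\nu$ is not a convolution algebra in equivariant Borel--Moore homology. For $G_2$, with $\alpha_1$ short, one can take $\nu_0=3\alpha_1+\alpha_2$. The degrees of the generators do not by themselves give an obstruction: we will see that some quiver Hecke algebras of type $G_2$ become geometric after a change of grading.

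The second goal is to isolate the general property of extension algebras that is responsible. Let $A=\mathrm{Ext}^*_G(L,L)$ be semiprime, and regard it as a family of finite-dimensional algebras parametrized by the Lie algebra of a maximal torus. Theorem \ref{T:constancy} says that near each point this family is constant along the smallest rational subspace through the point. For convolution algebras this follows from localization to fixed points, as in \cite{CG,Lu2}, and the role of rational subspaces is familiar from Quillen's stratification \cite{Q}. For an arbitrary complex localization is not enough, and the statement is false without semiprimeness. We compare the two pullbacks of $L$ given by the projection and by multiplication with a central subgroup, a device used for cohomology rings by Duflot \cite{Du}. The first obstruction to identifying these pullbacks generates an ideal of square zero, and so it vanishes. It follows that the monodromy of the simple $A$-modules is controlled by finite subgroups of $\mathsf{GL}_r(\ZZ)$, and that it has order at most two around a divisor (Theorem \ref{T:monodromy}). The quiver Hecke algebras above have monodromy of order at least three.

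Two limits of the result should be stated. The coefficients have characteristic zero throughout. Also, our obstruction vanishes for the usual parameters in types $B$, $C$ and $F$, and we make no claim about these types.

The paper is organized as follows. Section 2 contains the facts on equivariant complexes that we need. The constancy theorem is proved in Section 3 and its consequences for monodromy are drawn in Section 4. In Section 5 we describe the simple modules of a quiver Hecke algebra at regular central characters. The main theorem is proved in Section 6.

We close with some conventions. The coefficient field $k$ is algebraically closed, uncountable and of characteristic zero. This loses nothing, since a realization over a smaller ring of characteristic zero gives one over $k$ by extension of scalars. Centres, simple modules and Morita equivalences are taken in the ungraded sense, and Morita equivalences are $k$-linear. Points of varieties are closed points. We write $\mu_m\subset k^\times$ for the group of $m$-th roots of unity.

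\section{Preliminaries on equivariant extension algebras}

\about{Equivariant complexes}
All arguments apply in both of the following settings.
\begin{itemize}
\item[(T)] $G$ is a compact Lie group acting semialgebraically on a locally compact semialgebraic set $X$. The category $D_G(X)$ is the equivariant derived category of bounded semialgebraically constructible complexes of $k$-vector spaces \cite{BL}.
\item[(A)] $G$ is a linear algebraic group acting on a variety $X$ over an algebraically closed field in which $\ell$ is invertible, and $k=\overline\QQ_\ell$. The category $D_G(X)$ is the bounded constructible derived category of the stack $[X/G]$ \cite{LO}. We trivialize Tate twists.
\end{itemize}
Real and complex linear algebraic groups are covered by (T), because extension groups do not change on restriction to a maximal compact subgroup. We write $\TT$ for $S^1$ in (T) and for $\mathbb G_m$ in (A), and a torus is a product of copies of $\TT$. For $M,M'\in D_G(X)$ put
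\[
E_G(M,M')=\bigoplus_{n\in\ZZ}\Hom(M,M'[n]).
\]
This is a module over $H_G=H^*_G(\mathrm{pt};k)$, and composition is $H_G$-bilinear.

\begin{Definition}
A $k$-algebra is \emph{geometric} if it is Morita equivalent to $E_G(L,L)$ for some $G$, $X$ and $L\in D_G(X)$ as in \textup{(T)} or \textup{(A)}.
\end{Definition}

Convolution algebras are the special case $L=f_*k$, where $f$ is a proper equivariant map from a smooth variety or an equivariantly oriented manifold \cite[\S8.6]{CG}.

\about{Reduction to a torus}
Let $T\subset G$ be a maximal torus, let $\ft=\Hom(\TT,T)\ot_\ZZ k$, and let $\Omega$ be the finite group of components of $N_G(T)$. Then $H_T=k[\ft]$. The module $E_T(M,M')$ is finitely generated over $H_T$, because the non-equivariant extension groups are finite-dimensional. The space $G/N_G(T)$ has the cohomology of a point, and the identity component of $N_G(T)/T$ is trivial or unipotent. Hence restriction gives
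\begin{equation}\label{e:invariants}
H_G=k[\ft]^\Omega,\qquad E_G(M,M')=E_T(M,M')^\Omega .
\end{equation}
In particular $E_G(M,M')$ is finitely generated over $H_G$.

\about{Localization}\label{par:loc}
A subspace of $\ft$ is \emph{rational} if it is spanned by cocharacters. Fix $\xi\in\ft$. Its \emph{rational hull} is the smallest rational subspace $\fs$ containing it. Let $S\subset T$ be the corresponding subtorus, and put
\[
K=Z_G(S),\qquad Y=X^S .
\]
Then $T$ is a maximal torus of $K$, and $S$ is a central subgroup of $K$ acting trivially on $Y$. The fixed space of an element of $\Omega$ is rational, so an element fixes $\xi$ if and only if it fixes $\fs$ pointwise. Therefore the analogue of $\Omega$ for $K$ is the stabilizer $\Omega_\xi$. We also write $\xi$ for the image of this point in $\Spec H_K=\ft/\Omega_\xi$ and in $\Spec H_G=\ft/\Omega$.

\begin{Lemma}\label{L:localization}
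The map $\Spec H_K\to\Spec H_G$ is \'etale at $\xi$. For every $L\in D_G(X)$, the algebra map
\[
E_G(L,L)\ot_{H_G}H_K\longrightarrow E_K(L|_Y,L|_Y)
\]
given by restriction is an isomorphism over a neighbourhood of $\xi$ in $\Spec H_K$.
\end{Lemma}
\begin{proof}
Let $i$ and $j$ be the inclusions of $Y$ and $X\setminus Y$ in $X$. The stabilizers in $T$ of the points of $X\setminus Y$ have finitely many distinct identity components, and none of them contains $S$. For each of these choose a character of $T$ that is trivial on it and, as a linear form on $\ft$, is nonzero at $\xi$. By the localization theorem, some power $h$ of the product of these linear forms maps to zero in $H_T^*(X\setminus Y)$; see \cite{Q} and, for the \'etale setting, \cite{IZ}. So $h$ acts by zero on $j^*L$, hence on $j_!j^*L$, and $h(\xi)\ne0$. The triangle $j_!j^*L\to L\to i_*i^*L$ now shows that
\begin{equation}\label{e:torus-loc}
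E_T(L,L)\longrightarrow E_T(L,i_*i^*L)=E_T(L|_Y,L|_Y)
\end{equation}
becomes an isomorphism after inverting $h$.

Let $M$ be a finitely generated $H_T$-module with a compatible action of $\Omega$. The completion of $M^\Omega$ at $\xi$ is
\[
\Bigl(\prod_{\eta\in\Omega\xi}\widehat M_\eta\Bigr)^{\Omega}=(\widehat M_\xi)^{\Omega_\xi},
\]
which is also the completion of $M^{\Omega_\xi}$ at $\xi$. For $M=H_T$ this is the first assertion. For $M=E_T(L,L)$, together with \eqref{e:invariants} and \eqref{e:torus-loc}, it shows that the map in the statement is an isomorphism on completions at $\xi$. Both sides are finitely generated over $H_K$, and the lemma follows.
\end{proof}

\about{The Gysin sequence}
Let $\TT$ act trivially on $Y$, so that $H_{\TT\times K}=H_K[u]$ with $u$ of degree $2$. The map $f\colon[Y/K]\to[Y/(\TT\times K)]$ is a $\TT$-torsor, and there is a triangle $k[-2]\xrightarrow{u}k\to f_*k$. Tensor it with $M'$ and apply $E_{\TT\times K}(M,-)$. The result is an exact sequence of $H_K[u]$-modules
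\begin{equation}\label{e:gysin}
D\xrightarrow{\ u\ }D\xrightarrow{\ \rho\ }E_K(M,M')\xrightarrow{\ \delta\ }D\xrightarrow{\ u\ }D,
\qquad D=E_{\TT\times K}(M,M').
\end{equation}
Here $\rho$ is restriction and $\delta$ has degree $-1$. The sequence is natural in $M$ and $M'$, up to the usual signs for morphisms of odd degree.

\section{Translations of central characters}

In this section we fix $L\in D_G(X)$ and write $H=H_G$ and $A=E_G(L,L)$. We assume that $A$ is \emph{semiprime}, that is, it has no nonzero ideal of square zero. We also fix $\xi\in\ft$, keep the notation of \S\ref{par:loc}, and put
\[
H'=H_K,\qquad L'=L|_Y,\qquad A'=E_K(L',L').
\]
The localizations of $H'$ and $A'$ at $\xi$ are denoted by $H'_\xi$ and $A'_\xi$. They are no longer $\ZZ$-graded, but they remain graded by parity.

\begin{Lemma}\label{L:semiprime}
The algebra $A'_\xi$ is semiprime.
\end{Lemma}
\begin{proof}
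By Lemma \ref{L:localization} we have $A'_\xi=A\ot_HH'_\xi$, where $H'_\xi$ is a localization of an \'etale $H$-algebra. The algebra $A$ is a subdirect product of its finitely many quotients $B$ by minimal primes. By flatness, $A'_\xi$ is a subdirect product of the algebras $B\ot_HH'_\xi$, so it is enough to treat one of them.

Let $F$ be the fraction field of the image of $H$ in $B$. Then $B$ embeds in the finite-dimensional simple $F$-algebra $B\ot_HF$. Hence $B\ot_HH'_\xi$ embeds in its central localization $(B\ot_HF)\ot_F(F\ot_HH'_\xi)$. The second factor is a finite product of finite separable extensions of $F$, so this algebra is semisimple. An ideal of square zero in $B\ot_HH'_\xi$ generates an ideal of square zero there, and must therefore vanish.
\end{proof}

\about{Translation by a cocharacter}
Since $\Omega_\xi$ fixes $\fs$ pointwise, the vector group $\fs$ acts on $\Spec H'$ by translations.

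\begin{Proposition}\label{P:translation}
Let $\lambda\colon\TT\to S$ be a cocharacter. The pullbacks of $A'$ along the two maps
\[
\Spec H'\times\mathbb A^1\longrightarrow\Spec H',\qquad(\eta,u)\longmapsto\eta,\qquad(\eta,u)\longmapsto\eta+u\lambda,
\]
are isomorphic as sheaves of algebras over a neighbourhood of $(\xi,0)$.
\end{Proposition}
\begin{proof}
Consider the homomorphisms $p_0,p_1\colon\TT\times K\to K$ given by $p_0(t,g)=g$ and $p_1(t,g)=\lambda(t)g$. They define the same action of $\TT\times K$ on $Y$. We thus have two objects $L_a=p_a^*L'$ of $D_{\TT\times K}(Y)$, for $a=0,1$, and both restrict to $L'$ on $K$. By the K\"unneth formula, $E_{\TT\times K}(L_0,L_0)=A'[u]$ is the first pullback in the statement. Since $p_1$ is the composite of $p_0$ with the automorphism $(t,g)\mapsto(t,\lambda(t)g)$, the algebra $E_{\TT\times K}(L_1,L_1)$ is the second pullback.

Let $\mathcal O$ be the local ring of $H'[u]$ at $(\xi,0)$, and put
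\[
D_{ab}=E_{\TT\times K}(L_b,L_a)\ot_{H'[u]}\mathcal O .
\]
These are finitely generated $\mathcal O$-modules. The functors $p_a^*$ give ring maps $\iota_a\colon A'_\xi\to D_{aa}$ with $\rho\iota_a=\mathrm{id}$. Fix $a,b$ and write $D=D_{ab}$. The sequence \eqref{e:gysin} localizes to
\[
D\xrightarrow{\ u\ }D\xrightarrow{\ \rho\ }A'_\xi\xrightarrow{\ \delta\ }D\xrightarrow{\ u\ }D .
\]
By naturality, every even or odd $x\in A'_\xi$ satisfies
\begin{equation}\label{e:bimodule}
\delta(x)=\pm\,\delta(1)\,\iota_b(x)=\pm\,\iota_a(x)\,\delta(1).
\end{equation}

We claim that $\delta(1)=0$. Suppose not. By Krull's intersection theorem there is a largest $n\ge0$ such that $\delta(1)\in u^nD$. Write $\delta(1)=u^n\theta$ with $\theta$ odd, and put $c=\rho(\theta)$. Since $n$ is maximal and $\ker\rho=uD$, we have $c\ne0$.

By \eqref{e:bimodule}, $\ker u=\operatorname{im}\delta\subset u^nD$. It follows by induction that
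\[
\ker u^j\subset u^{n-j+1}D\qquad\text{for }0\le j\le n.
\]
Indeed, the case $j=0$ is trivial. If $j\geq 1$ and $u^jy=0$, then $u^{j-1}y=u^ny'$ for some $y'\in D$, and $y-u^{n-j+1}y'$ lies in $\ker u^{j-1}\subset u^{n-j+2}D$. Taking $j=n$ we obtain
\begin{equation}\label{e:torsion}
\ker u^n\subset uD=\ker\rho .
\end{equation}

For even or odd $x$, formula \eqref{e:bimodule} says that $\theta\,\iota_b(x)\mp\iota_a(x)\,\theta$ is killed by $u^n$ for a suitable sign. By \eqref{e:torsion} this gives $cx=\pm xc$, so $cA'_\xi=A'_\xi c$. Moreover
\[
0=\delta\rho(\theta)=\delta(c)=\pm\,u^n\,\theta\,\iota_b(c),
\]
and \eqref{e:torsion} gives $c^2=0$. Thus $cA'_\xi$ is a nonzero ideal of square zero. This contradicts Lemma \ref{L:semiprime} and proves the claim.

By exactness there are $\phi\in D_{01}$ and $\psi\in D_{10}$ with $\rho(\phi)=\rho(\psi)=1$. Then $\phi\psi\in1+uD_{00}$ and $\psi\phi\in1+uD_{11}$. These elements are invertible, because $u$ lies in the maximal ideal of $\mathcal O$. So $\phi$ has an inverse in $D_{10}$, and conjugation by $\phi$ is an isomorphism of $\mathcal O$-algebras $D_{11}\to D_{00}$. It extends to a neighbourhood of $(\xi,0)$.
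\end{proof}

\about{Constancy along the rational hull}
Let $Z$ be the centre of $A$. It is finite over $H$, and we denote the corresponding map by $\pi\colon\Spec Z\to\ft/\Omega$. For a point $z$ of $\Spec Z$ with maximal ideal $\fm_z$, we write $A(z)=A/\fm_zA$.

\begin{Theorem}\label{T:constancy}
Let $A=E_G(L,L)$ be semiprime. Let $\xi\in\ft$ have rational hull $\fs$, and let $z\in\Spec Z$ satisfy $\pi(z)=\xi$. There are an affine open neighbourhood $U$ of $\xi$ in $\fs$ and a morphism $\gamma\colon U\to\Spec Z$ with the following properties.
\begin{enumerate}[(a)]
\item We have $\gamma(\xi)=z$, and $\pi\circ\gamma$ is the restriction of the quotient map $\ft\to\ft/\Omega$.
\item There is an isomorphism of $k[U]$-algebras $A\ot_Zk[U]\cong A(z)\ot_kk[U]$.
\end{enumerate}
\end{Theorem}
\begin{proof}
Choose a basis $\lambda_1,\dots,\lambda_r$ of the cocharacters of $S$. Pull back the isomorphism of Proposition \ref{P:translation} for $\lambda_j$ along the map
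\[
(\eta,u_1,\dots,u_r)\longmapsto\Bigl(\eta+\sum_{i<j}u_i\lambda_i,\ u_j\Bigr),
\]
and compose the resulting $r$ isomorphisms. In view of Lemma \ref{L:localization}, we find that the pullbacks of $A$ along the two maps
\[
\Spec H'\times\fs\longrightarrow\Spec H,\qquad(\eta,v)\longmapsto\eta,\qquad(\eta,v)\longmapsto\eta+v,
\]
are isomorphic near $(\xi,0)$. Both maps are flat near this point, and the centre of a finite algebra commutes with flat base change. So the isomorphism identifies the two pullbacks of $Z$ as well.

Now restrict to $\{\xi\}\times\fs$, and identify this space with $\fs$ by $v\mapsto\xi+v$. Let $\fm\subset H$ be the maximal ideal of $\xi$. Over some affine open neighbourhood $U$ of $\xi$ in $\fs$ we obtain compatible isomorphisms
\[
A\ot_Hk[U]\cong(A/\fm A)\ot_kk[U],\qquad Z\ot_Hk[U]\cong(Z/\fm Z)\ot_kk[U].
\]
At $\xi$ they specialize to compatible automorphisms of $A/\fm A$ and $Z/\fm Z$. After composing with the inverses of these, we may assume that they specialize to the identity. Define $\gamma$ by the composite
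\[
Z\longrightarrow Z\ot_Hk[U]\cong(Z/\fm Z)\ot_kk[U]\xrightarrow{\ z\ot1\ }k[U].
\]
Part (a) is clear. Part (b) follows by tensoring the first isomorphism with $k[U]$ over the second.
\end{proof}

\begin{Example*}
Semiprimeness is needed. Let $G=\TT^2$ act on a point, so that $H=k[z_1,z_2]$, and let $L$ be the cone of $h=z_1-\sqrt2\,z_2\colon k[-2]\to k$. Then $E_G(L,L)$ is an exterior algebra on one generator over $H/(h)$. It is supported on the line $h=0$, whose nonzero points have rational hull $\ft$.
\end{Example*}

\section{Strata and their monodromy}

\about{Strata}
Let $A$ be any $k$-algebra that is finite over a finitely generated centre $Z$. For $z\in\Spec Z$ let $\irr(z)$ be the number of isomorphism classes of simple $A(z)$-modules.

\begin{Definition}
An irreducible closed subvariety $C\subset\Spec Z$ is a \emph{stratum} of $A$ if there are an open set $O\subset\Spec Z$ and an integer $N$ such that
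\[
\{z\in O\mid\irr(z)=N\}=O\cap C\neq\emptyset .
\]
\end{Definition}

Let $C$ be a stratum and let $F=k(C)$. The group $\Gal(\overline F/F)$ permutes the finitely many isomorphism classes of simple $A\ot_Z\overline F$-modules. The kernel of this action defines a finite Galois extension $F_C$ of $F$, which we call the \emph{monodromy field} of $C$. If all simple $A\ot_ZF'$-modules are absolutely simple for an extension $F\subset F'\subset\overline F$, then $F_C\subset F'$. By a \emph{divisor of $C$} we mean a prime divisor of the normalization of $C$. It determines a discrete valuation of $F$, and hence a conjugacy class of inertia subgroups of $\Gal(F_C/F)$.

A Morita equivalence identifies the centres and is compatible with every base change over the centre. It therefore preserves strata and monodromy fields. It also preserves semiprimeness.

\about{Monodromy of a geometric algebra}
Theorem \ref{T:constancy} has the following consequence, in which neither the group nor the grading appears.

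\begin{Theorem}\label{T:monodromy}
Let $A$ be a semiprime geometric algebra and let $C$ be a stratum of $A$ of dimension $r$.
\begin{enumerate}[(a)]
\item There is a finite subgroup $\Gamma\subset\mathsf{GL}_r(\ZZ)$ such that the normalization of $C$ is isomorphic to $\mathbb A^r/\Gamma$ and $F_C\subset k(\mathbb A^r)$.
\item The inertia groups of $F_C/k(C)$ at the divisors of $C$ have order at most $2$.
\end{enumerate}
\end{Theorem}
\begin{proof}
We may assume that $A=E_G(L,L)$. Let $O$ and $N$ be as in the definition of a stratum. The maps $\pi$ and $\ft\to\ft/\Omega$ are finite, so there is an irreducible closed subvariety $\widetilde C\subset\ft$ of dimension $r$ mapping onto $\pi(C)$. There are only countably many rational subspaces and $k$ is uncountable. We can therefore choose $\xi\in\widetilde C$ and $z\in O\cap C$, with $\pi(z)=\xi$, such that every rational subspace containing $\xi$ contains $\widetilde C$. In particular the rational hull $\fs$ of $\xi$ contains $\widetilde C$.

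Let $\gamma\colon U\to\Spec Z$ be as in Theorem \ref{T:constancy}, with $U$ so small that $\gamma(U)\subset O$. For every $\eta\in U$ we have $A(\gamma(\eta))\cong A(z)$, so $\irr(\gamma(\eta))=N$ and $\gamma(\eta)\in C$. Since $\pi\circ\gamma$ has finite fibres, $\dim\fs\le r$. Hence $\fs=\widetilde C$, the map $\gamma\colon U\to C$ is dominant, and
\[
k(\pi(C))\subset k(C)\subset k(\fs).
\]

Let $\Gamma_0\subset\mathsf{GL}(\fs)$ be the image of the stabilizer of $\fs$ in $\Omega$. It preserves the lattice of cocharacters of $S$, so it is a finite subgroup of $\mathsf{GL}_r(\ZZ)$. The general fibre of $\fs\to\pi(C)$ is a $\Gamma_0$-orbit, and hence $k(\pi(C))=k(\fs)^{\Gamma_0}$. It follows that $k(C)=k(\fs)^\Gamma$ for a subgroup $\Gamma\subset\Gamma_0$. Both $k[C]$ and $k[\fs]$ are finite over $H$, so the integral closure of $k[C]$ in $k(C)$ is $k[\fs]\cap k(C)=k[\fs]^\Gamma$. Finally, the simple modules of $A\ot_Zk(\fs)\cong A(z)\ot_kk(\fs)$ are absolutely simple, so $F_C\subset k(\fs)$. This proves (a).

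An inertia group of $F_C/k(C)$ at a divisor of $C$ is a quotient of the subgroup of $\Gamma$ that fixes some prime divisor of $\fs$ pointwise. If this subgroup is nontrivial then the divisor is a hyperplane. The determinant is injective on a finite group that fixes a hyperplane pointwise, and on $\Gamma$ it takes the values $\pm1$. This proves (b).
\end{proof}

\section{Simple modules over quiver Hecke algebras}

\about{The polynomial representation}
Let $(c_{ij})_{i,j\in I}$ be a generalized Cartan matrix, with positive integers $d_i$ such that $d_ic_{ij}=d_jc_{ji}$. For $i\ne j$ fix polynomials $Q_{ij}(x,y)=Q_{ji}(y,x)$ in $k[x,y]$. As usual, we require that $Q_{ij}$ be homogeneous of weight $-d_ic_{ij}$ when $x$ and $y$ have weights $d_i$ and $d_j$, and that $x^{-c_{ij}}$ and $y^{-c_{ji}}$ appear in it with nonzero coefficients. We also fix a total order on $I$.

A \emph{coloured point} is a pair $(i,a)\in I\times k$, with colour $i$ and coordinate $a$. For coloured points $w=(i,a)$ and $w'=(j,b)$ put
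\[
g(w,w')=\begin{cases}Q_{ij}(a,b)&\text{if }i<j,\\ 1&\text{otherwise.}\end{cases}
\]
Thus $g(w,w')g(w',w)$ is $Q_{ij}(a,b)$ if $i\neq j$, and is $1$ if $i=j$. We call $w$ and $w'$ \emph{linked} if this number is zero.

Let $\nu=\sum_i\nu_i\alpha_i$ with $\nu_i\in\ZZ_{\ge0}$ and $n=\sum_i\nu_i$ finite. The sequences $\bw=(w_1,\dots,w_n)$ of coloured points $w_p=(i_p,a_p)$ in which each colour $i$ occurs $\nu_i$ times form a disjoint union of affine spaces. Let $P$ be its coordinate ring. The symmetric group $S_n$ acts on $P$, and $Z=P^{S_n}$ is a polynomial ring. The points of $\Spec Z$ are the multisets of coloured points of weight $\nu$, which we call \emph{configurations}. For $1\le p<n$, with $s_p$ the corresponding simple transposition, define a $Z$-linear operator on $P$ by
\[
(\tau_pf)(\bw)=\begin{cases}\dfrac{f(s_p\bw)-f(\bw)}{a_p-a_{p+1}}&\text{if }i_p=i_{p+1},\\[2ex] g(w_p,w_{p+1})\,f(s_p\bw)&\text{if }i_p\ne i_{p+1}.\end{cases}
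\]
The \emph{quiver Hecke algebra} $R_\nu$ is the subalgebra of $\End_Z(P)$ generated by $P$ and the operators $\tau_p$. This agrees with the usual definition by generators and relations, because the polynomial representation is faithful \cite{KL1,KL2}, \cite[\S3.2]{R1}.

The algebra $R_\nu$ is finite and torsion-free over $Z$. After tensoring with $\Frac Z$ it contains both $P$ and $S_n$, so by Galois theory it becomes the full algebra of endomorphisms of $P\ot_Z\Frac Z$. Hence $R_\nu$ is prime, and its centre is $Z$ because $Z$ is normal.

\about{Regular configurations}
A configuration $V$ is \emph{regular} if its points are distinct. In this case $\G_V$ denotes the graph with vertex set $V$ whose edges are the linked pairs. Each ordering of $V$ induces an acyclic orientation of $\G_V$, and every acyclic orientation arises in this way. These definitions also make sense for coordinates in an extension field of $k$. The next lemma is a version, at a regular central character, of the description of homogeneous modules by commutation classes of words due to Kleshchev and Ram \cite{KR}.

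\begin{Lemma}\label{L:orientations}
Let $V$ be a regular configuration with coordinates in a field $F\supset k$, and let $B=R_\nu\ot_ZF$ be the corresponding specialization. The simple $B$-modules are absolutely simple, and are in bijection with the acyclic orientations of $\G_V$. The weights of $P$ on a simple module are the orderings of $V$ that induce its orientation.
\end{Lemma}
\begin{proof}
Let $\Delta\in Z$ be the product of the $(a_p-a_q)^2$ over all pairs $p<q$ with $i_p=i_q$. It does not vanish at $V$. Define
\[
(\varphi_pf)(\bw)=g(w_p,w_{p+1})f(s_p\bw).
\]
This operator equals $\tau_p$ where $i_p\neq i_{p+1}$, and equals $1+(a_p-a_{p+1})\tau_p$ where $i_p=i_{p+1}$. So $R_\nu[\Delta^{-1}]$ is generated by $P[\Delta^{-1}]$ and the $\varphi_p$.

Let $\varphi_\sigma$ be the product of the $\varphi_p$ along a reduced word for $\sigma\in S_n$. It is the permutation $\sigma$ followed by multiplication by $\prod g(w_p,w_q)$, where $p<q$ runs over the inversions of $\sigma^{-1}$. In particular it does not depend on the word. Since $\varphi_p^2\in P$, we conclude that
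\[
R_\nu[\Delta^{-1}]=\sum_{\sigma\in S_n}P[\Delta^{-1}]\,\varphi_\sigma .
\]

The algebra $P\ot_ZF$ is a product of copies of $F$, with one idempotent $e_\bw$ for each ordering $\bw$ of $V$. These idempotents are nonzero in $B$, because $B$ acts on $P\ot_ZF$. As $\varphi_\sigma e_\bw=e_{\sigma\bw}\varphi_\sigma$, the space $e_{\sigma\bw}Be_\bw$ is spanned by $\varphi_\sigma e_\bw$. In particular $e_\bw Be_\bw=Fe_\bw$. So the modules $Be_\bw$ are the indecomposable projectives, and their tops are absolutely simple.

Finally, $\varphi_{\sigma^{-1}}\varphi_\sigma e_\bw$ is $e_\bw$ times the product of the numbers $g(w,w')g(w',w)$, taken over the pairs of points that appear in opposite orders in $\bw$ and $\sigma\bw$. Hence $Be_\bw\cong Be_{\sigma\bw}$ if and only if none of these pairs is linked, that is, if and only if the two orderings induce the same orientation. The idempotent $e_{\bw'}$ acts nontrivially on the top of $Be_\bw$ exactly when $Be_{\bw'}\cong Be_\bw$, which gives the last assertion.
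\end{proof}

\about{Strata of a quiver Hecke algebra}\label{par:strata}
Let $V$ be a regular configuration of weight $\nu_0$ whose coordinates are nonzero and whose graph $\G_V$ is connected. We call such a configuration \emph{connected}. From now on only the colours that occur in $V$ will be rescaled, and we divide their integers $d_i$ by their greatest common divisor. For these colours put
\[
t\cdot(i,a)=(i,t^{d_i}a).
\]
For $t\ne0$ this preserves linkage, by the homogeneity of the $Q_{ij}$.

Let $\nu\ge\nu_0$, meaning that $\nu-\nu_0=\alpha_{j_1}+\dots+\alpha_{j_e}$ for some $e\geq0$. Consider the finite morphism
\begin{equation}\label{e:family}
\mathbb A^{1+e}\longrightarrow\Spec Z,\qquad(t,y_1,\dots,y_e)\longmapsto t\cdot V\cup\{(j_1,y_1),\dots,(j_e,y_e)\},
\end{equation}
and let $C_V$ be its image.

\begin{Lemma}\label{L:stratum}
The variety $C_V$ is a stratum of $R_\nu$.
\end{Lemma}
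\begin{proof}
Fix an ordering $\bv=(v_1,\dots,v_{n_0})$ of $V$. Let $\mathbb A^n=\mathbb A^{n_0}\times\mathbb A^e$ be the component of $\Spec P$ whose colours are those of $\bv$ followed by $j_1,\dots,j_e$. The map $\mathbb A^n\to\Spec Z$ is the quotient by a finite group, so it is open. We regard $\G_V$ as a graph $\G$ on $\{1,\dots,n\}$ whose last $e$ vertices are isolated, and we let $N$ be its number of acyclic orientations.

Let $O_1\subset\mathbb A^n$ be the open set of regular sequences $\bw$ in which $w_p$ and $w_q$ are not linked unless $\{p,q\}$ is an edge of $\G$. The graph of a point of $O_1$ is a spanning subgraph of $\G$. Every acyclic orientation of a spanning subgraph extends to $\G$. If the subgraph omits an edge $\{p,q\}$, then two orderings that begin with $p,q$ and with $q,p$, and otherwise agree, induce the same orientation on the subgraph but not on $\G$. So a proper spanning subgraph has fewer than $N$ acyclic orientations. By Lemma \ref{L:orientations}, a point of $O_1$ satisfies $\irr=N$ if and only if it lies in $E\times\mathbb A^e$, where $E\subset\mathbb A^{n_0}$ is the closed set on which all the edges of $\G$ are linked pairs.

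A coloured point is linked to only finitely many points of a given colour. Since $\G_V$ is connected, the projection of $E$ to the first coordinate has finite fibres, and $\dim E\le1$. So the curve $E_0=\{t\cdot\bv\mid t\in k\}$ is an irreducible component of $E$. Remove from $O_1$ the sets $E'\times\mathbb A^e$ for the other components $E'$ of $E$, and call the result $O_2$. The locus $\irr=N$ in $O_2$ is $O_2\cap(E_0\times\mathbb A^e)$, which is a dense open subset of $E_0\times\mathbb A^e$.

The image of $O_2$ in $\Spec Z$ is thus an open set in which the locus $\irr=N$ is contained in $C_V$ and contains a dense open subset $C^\circ$ of $C_V$. Removing $C_V\setminus C^\circ$ from this open set gives the set $O$ required in the definition of a stratum.
\end{proof}

\section{Non-geometric quiver Hecke algebras}

\about{A criterion}
We keep the notation of \S\ref{par:strata}. If $\mu_m$ preserves a connected configuration $V$, then it acts on the graph $\G_V$ and on the set of its acyclic orientations.

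\begin{Proposition}\label{P:criterion}
Let $V$ be a connected configuration of weight $\nu_0$ and let $m\ge3$. Suppose that $\mu_m$ preserves $V$ and acts faithfully on the set of acyclic orientations of $\G_V$. Then $R_\nu$ is not geometric for any $\nu\ge\nu_0$.
\end{Proposition}
\begin{proof}
Put $C=C_V$ and $F=k(C)$. The map \eqref{e:family} makes $F'=k(t,y_1,\dots,y_e)$ a finite extension of $F$. The configuration defined by \eqref{e:family} over $F'$ is regular, and its graph is $\G_V$ together with $e$ isolated vertices. By Lemma \ref{L:orientations}, the simple $R_\nu\ot_ZF'$-modules are absolutely simple and correspond to the acyclic orientations of $\G_V$. In particular $F_C\subset F'$.

Let $\zeta\in\mu_m$ act on $F'$ by $t\mapsto\zeta t$, fixing the $y_p$. This action fixes $F$, because $\zeta\cdot V=V$. We obtain a homomorphism $\mu_m\to\Gal(F_C/F)$. The automorphism $\zeta$ permutes the points of $t\cdot V$ as it permutes the points of $V$. By the description of the weights in Lemma \ref{L:orientations}, its action on simple modules is therefore its action on acyclic orientations, up to replacing $\zeta$ by $\zeta^{-1}$. Hence the homomorphism is injective.

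The morphism from $\mathbb A^{1+e}$ to the normalization of $C$ is finite and surjective, so it maps the hyperplane $t=0$ onto a divisor of $C$. The group $\mu_m$ fixes this hyperplane pointwise. Its image in $\Gal(F_C/F)$ is therefore contained in an inertia group at that divisor, which must have order at least $m\ge3$. Since $R_\nu$ is prime and $C$ is a stratum by Lemma \ref{L:stratum}, Theorem \ref{T:monodromy}(b) shows that $R_\nu$ is not geometric.
\end{proof}

\about{Unequal root lengths}
We can now prove the main result.

\begin{Theorem}\label{T:main}
Suppose that two vertices in the same connected component of the Dynkin diagram have symmetrizing integers whose ratio is not $\frac12$, $1$ or $2$. Let $J$ be the set of vertices of a shortest path joining them. Rescale the $d_i$ with $i\in J$ so that their greatest common divisor is $1$, let $m$ be the largest of them, and put
\[
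\nu_0=\sum_{i\in J}\frac{m}{\gcd(m,d_i)}\,\alpha_i .
\]
Then, for every choice of the polynomials $Q_{ij}$ and every $\nu\ge\nu_0$, the algebra $R_\nu$ is not geometric.
\end{Theorem}
\begin{proof}
The hypothesis implies that the $d_i$ with $i\in J$ do not all lie in $\{1,2\}$, so $m\ge3$. Choose $o\in J$ with $d_o=m$. If $i$ and $j$ are adjacent and $b\ne0$, then $Q_{ij}(x,b)$ is a nonconstant polynomial with nonzero constant term, and so it has a nonzero root. Working outwards from $o$, we can choose $a_i\in k^\times$ for $i\in J$ such that $(i,a_i)$ and $(j,a_j)$ are linked whenever $i$ and $j$ are consecutive on the path. Put
\[
V_1=\{(i,a_i)\mid i\in J\},\qquad V=\bigcup_{\zeta\in\mu_m}\zeta\cdot V_1 .
\]
The set $V$ is a regular configuration of weight $\nu_0$ preserved by $\mu_m$. Each $\zeta\cdot V_1$ spans a connected subgraph of $\G_V$ and contains $(o,a_o)$, so $V$ is connected.

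Order $V$ by listing first the points of $V_1$, by decreasing distance of their colours from $o$, and then the remaining points in any order. We show that no $\zeta\ne1$ in $\mu_m$ preserves the induced orientation. Since the $d_i$ have greatest common divisor $1$, there is $i\in J$ with $\zeta^{d_i}\ne1$. Choose such an $i$ as close to $o$ as possible. Then $i\ne o$, and the neighbour $j$ of $i$ in the direction of $o$ satisfies $\zeta^{d_j}=1$. The point $(i,a_i)$ precedes $(j,a_j)$, and the two are linked. The element $\zeta$ fixes $(j,a_j)$ and sends $(i,a_i)$ to a point outside $V_1$, which comes after $(j,a_j)$. So $\zeta$ does not preserve the orientation, and Proposition \ref{P:criterion} applies.
\end{proof}

Among the connected diagrams of finite or affine type, the theorem applies exactly to $G_2$, $G_2^{(1)}$, $D_4^{(3)}$ and $A_{2l}^{(2)}$ with $l\ge1$.

\begin{Example*}
In type $G_2$ take $(d_1,d_2)=(1,3)$ and $Q_{12}(x,y)=x^3-y$. Then $\nu_0=3\alpha_1+\alpha_2$, and $V$ consists of $(2,1)$ and the three points $(1,\zeta)$ with $\zeta\in\mu_3$. The graph $\G_V$ is a star with three edges. The algebra $R_{\nu_0}$ has eight simple modules at each nonzero point of the curve $C_V$, and a loop around the origin permutes six of them in two cycles of length three.
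\end{Example*}

\begin{Remark*}
Some condition on $\nu$ is necessary. In the previous example let $\nu=\alpha_1+b\alpha_2$, let $x$ be the coordinate of the unique point of colour $1$, and replace each coordinate $y$ of colour $2$ by $y-x^3+x$. This does not change the divided differences, and it turns $Q_{12}$ into $x-y$. So $R_\nu$ is isomorphic to a quiver Hecke algebra of type $A_2$, although not as a graded algebra, and it is geometric by \cite{VV,R2}.
\end{Remark*}

\end{document}
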